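# Deciding the Ambiguity Hierarchy of Weighted Word and Tree Automata over Number Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that it is decidable whether a weighted word or tree automaton over a number field is equivalent to a deterministic, an unambiguous, a finitely ambiguous, or a polynomially ambiguous automaton. In the finitely ambiguous case, the least degree of ambiguity is computable. Finite and polynomial ambiguity had been settled for word automata with invertible transition matrices. We remove the invertibility assumption and pass from words to trees.

Our main tool is refinement by a finite compositional summary, which resembles a construction for inductive definitions in separation logic. It shows that $M$ runs per input suffice exactly when all outputs are sums of at most $M$ elements of a finitely generated multiplicative group. A compression argument then shows that failure at each level has a finite witness.

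## 1 Introduction

Weighted automata assign numbers to words or trees by adding up the weights of their runs. Over a field, they cover linear recurrence sequences, probabilistic automata and weighted grammars [5]. They can be minimized and tested for equivalence by linear algebra [8,20]. Unlike ordinary automata, they cannot always be determinized.

***Degrees of ambiguity.*** The *ambiguity* of an automaton counts its accepting runs on an input. It yields a hierarchy of functions:

$$\text{deterministic}\subseteq\text{unambiguous}\subseteq\text{finitely ambiguous}\subseteq\text{polynomially ambiguous}.$$

The ambiguity of a given automaton is well understood [10,21]. Finding the least ambiguity among all *equivalent* automata is harder, because the weights of runs can merge and cancel.

- Pólya [16] and Bézivin [6] described the recurrence sequences whose terms are elements, or bounded sums of elements, of a finitely generated group. Barloy et al. [2] described polynomial ambiguity over a one-letter alphabet.
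- Bell and Smertnig [3] extended Pólya's theorem to words, proving a conjecture of Reutenauer. They then showed that equivalence to a deterministic or an unambiguous word automaton is decidable [4].
- Jecker, Mazowiecki and Purser [14] gave a pumping criterion for these two problems when the input is polynomially ambiguous.
- Puch and Smertnig [18] characterized and decided finite and polynomial ambiguity for word automata whose transition matrices are all *invertible*.

Invertibility is a strong restriction. It already excludes the automaton that tests whether a word ends in $a$. To our knowledge, finite and polynomial ambiguity have remained open for general word automata, and all four levels have remained open for trees.

***Problem statement.*** For an arbitrary automaton, we want to

1. decide to which levels its function belongs,
2. construct an equivalent automaton at each such level, and
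3. compute the least bound on the number of runs, if one exists.

***Motivating example: Generic update rules.*** Let $h(w)=2^{|w|_a}-2^{|w|_b}$. Suppose we know only that each value is a sum of at most two numbers $\pm2^k$, and we want to turn these summands into runs.

Shortest sums behave irregularly. They have no summand if $|w|_a=|w|_b$, one if the counts differ by one, and two otherwise. No finite automaton can tell these cases apart.

However, the rule "on $a$, double the first summand" is valid on a Zariski dense set of pairs of summands. Its correctness is a polynomial identity, so we may keep using it on the exceptional inputs. In general, one such rule is needed for each irreducible component of the set of summand tuples. The current component is a finite summary of the input read so far.

***Heap automata and summary automata.*** Jansen et al. [13] analyze systems of inductive definitions with *heap automata*. These assign finitely many summaries to unfoldings in a compositional way. Indexing each predicate by a summary *refines* the system so that it has a desired property. Their transitions work by *compressing* a large part of an unfolding into a small one that behaves in the same way.

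A weighted tree automaton resembles a system of inductive definitions: states are predicates, transitions are rules, and runs are unfolding trees. We use the terms of [13] for two analogous steps. Refinement produces automata of low ambiguity. Compression reduces a statement about all inputs to a statement about loops.

We use two ideas from earlier work. Bell and Smertnig [3] combined unit equations with irreducible components as control states. We apply this combination to tuples of summands instead of reachable vectors. The use of exterior powers to find factors of stable rank follows [1,11,19].

***Contributions.*** Our main result is the following.

**Theorem 1.** *Given a weighted tree automaton over a number field $K$, one can decide whether it is equivalent to an automaton over $K$ that is (a) deterministic, (b) unambiguous, (c) finitely ambiguous, or (d) polynomially ambiguous. Such an automaton can be computed when it exists. In case (c), the least degree of ambiguity is computable.*

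Word automata are a special case. The proof rests on four characterizations:

- $M$-ambiguity is equivalent to an arithmetic condition on the outputs (Corollary 1).
- Unambiguity is equivalent to a single pumping identity (Theorem 4).
- Polynomial ambiguity is equivalent to a condition on eigenvalues (Theorem 5).
- Finite ambiguity additionally requires certain loops to be simultaneously diagonalizable (Theorem 6).

***Organization of the paper.*** Section 2 fixes notation. Section 3 develops refinement, and Section 4 collects the tools for compression. Section 5 treats the levels of the hierarchy, and Section 6 concludes. Three technical lemmas are proved in the appendix.

## 2 Weighted Tree Automata

***Basic notation.*** We fix a number field $K$ with algebraic closure $\overline K$. The letter $\Gamma$ always denotes a finitely generated subgroup of $K^\times$. We write $\Gamma_0=\Gamma\cup\{0\}$, and $M\Gamma_0$ for the set of sums of $M$ elements of $\Gamma_0$. A subset of $K$ is *Bézivin* if it lies in some $M\Gamma_0$. Finite sets are Bézivin, and so are finite unions, sums and products of Bézivin sets.

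Eigenvalues are taken in $\overline K$. For a matrix $m$, let $\Lambda^rm$ be the matrix of its $r\times r$ minors. The map $\Lambda^r$ is multiplicative, and $\Lambda^rm$ has rank one if $m$ has rank $r$. The trace of $\Lambda^r m$ is the $r$-th elementary symmetric function of the eigenvalues of $m$. We call $m$ *stable* if $\operatorname{rk}m^2=\operatorname{rk}m$. The $d$-th power of a $d\times d$ matrix is stable.

Topological terms refer to the Zariski topology over $\overline K$. We use the following standard facts [12].

- Every union of open sets equals a finite subunion.
- Products of irreducible sets are irreducible, and products of dense sets are dense.
- A closed submonoid $G$ of a general linear group is a group. Its finitely many components are the cosets of its identity component $G^\circ$.
- For $k\ge1$, the $k$-th powers of elements of $G^\circ$ are dense in $G^\circ$. Indeed, the power map has differential $k\cdot\mathrm{id}$ at the identity.

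***Trees and contexts.*** Let $T$ be the set of trees over a finite ranked alphabet $\Sigma$ that contains a constant. A *context* is a tree with exactly one hole $\square$. We write substitution into the hole as juxtaposition. A *one-step* context has its hole at a child of the root. Thus a path of length $n$ from the root of $t$ gives a factorization $t=s_1\cdots s_nt'$ into one-step contexts and a subtree. Words are trees over one constant and some unary symbols.

A *series* is a map $f:T\to K$. We regard a map on contexts as a series by treating $\square$ as an extra constant and assigning $0$ to trees that do not have exactly one hole.

***Automata and ambiguity.*** An *automaton* has a finite set $Q$ of states, a weight in $K$ for each transition $\sigma(q_1,\dots,q_n)\to q$, and a final weight for each state. A *run* labels the nodes of a tree with states, using only transitions of nonzero weight. It is *accepting* if the state at the root has nonzero final weight. The value of a tree is the sum, over all accepting runs, of the product of the transition weights and the final weight.

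An automaton is

- *deterministic* if each left-hand side has at most one transition of nonzero weight;
- *$M$-ambiguous* if each tree has at most $M$ accepting runs, and *unambiguous* if this holds for $M=1$;
- *finitely ambiguous* if it is $M$-ambiguous for some $M$;
- *polynomially ambiguous* if the number of accepting runs is polynomially bounded in the size of the tree.

We apply these adjectives to a series if some automaton *over $K$* of that kind computes it. An automaton is *trim* if every state occurs in an accepting run. Deleting the other states changes neither the series nor the ambiguity.

***Representations.*** Up to a choice of basis, an automaton is a *representation* $(V,\mu,\nu)$. This consists of a $K$-space $V$ of finite dimension $d$, a multilinear map $\mu_\sigma:V^n\to V$ for each $n$-ary symbol $\sigma$, and a functional $\nu$. Each tree has a *value* $\mu(t)\in V$, and $f(t)=\nu\mu(t)$. Each context induces a linear map $\mu(c)$. These maps form the *context monoid* $S$.

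Series that have a representation are *recognizable*. They are effectively closed under linear combinations and pointwise products, and their equality is decidable [5,20]. For every functional $\ell$ and vector $v$, the series $c\mapsto\ell\mu(c)v$ on contexts is recognizable: interpret $\square$ as $v$, and count holes with a deterministic automaton.

A representation is *minimal* if the values $\mu(t)$ span $V$ and the functionals $\nu\mu(c)$ span $V^*$. A minimal representation is computable by restricting to the span of the values and factoring out the common kernel of these functionals [8]. If it is minimal and the automaton $A$ computes the same series, then

$$\sum_i\kappa_i\,\mu_A(c_i)=0\quad\Longrightarrow\quad\sum_i\kappa_i\,\mu(c_i)=0. \tag{1}$$

Indeed, the left side gives $\sum_i\kappa_if(c\,c_i\,t)=0$ for all $c$ and $t$. In particular, every eigenvalue of $\mu(c)$ is an eigenvalue of $\mu_A(c)$. We disregard the zero series, for which all our questions are trivial.

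***Arithmetic.*** We rely on the theorem on unit equations.

**Theorem 2 (Evertse [9]; van der Poorten and Schlickewei [17]).** *For every $\Gamma$ and $n$ there is a finite set $\Theta$ with the following property. If $\gamma_1+\dots+\gamma_k=0$ with $k\le n$ and all $\gamma_i\in\Gamma$, and no nonempty proper subsum vanishes, then all ratios $\gamma_i/\gamma_j$ lie in $\Theta$.*

We also use the rings $R=\mathcal O_K[1/m]$ for integers $m\ge1$. They are Dedekind domains with finite quotients by nonzero ideals, and $R^\times$ is finitely generated. Any given finitely many nonzero elements of $K$ are units in some such ring.

For a given $d$, fix $N\ge1$ such that $\zeta^N=1$ for every root of unity $\zeta$ of degree at most $d^2$ over $K$. Such an $N$ is computable.

**Lemma 1.** *Let $\lambda,\lambda'$ be nonzero eigenvalues of a $K$-matrix of size at most $d$, and let $k\ge1$. If $\lambda^k=\lambda'^k$, then $\lambda^N=\lambda'^N$. If $\lambda^k\in K$, then $\lambda^N\in K$.*

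*Proof.* In the first case, $\lambda/\lambda'$ is a root of unity of degree at most $d^2$. In the second, every conjugate of $\lambda$ over $K$ is an eigenvalue with the same $k$-th power, hence with the same $N$-th power. ∎

## 3 Summary Automata

A summary automaton stores a vector of $V$ as a tuple of summands and updates these without ever adding them. A map $B:(K^D)^n\to K^D$ is *monomial* if each coordinate of $B(y^1,\dots,y^n)$ has the form $\theta\,y^1_{\alpha_1}\cdots y^n_{\alpha_n}$ with $\theta\in K$.

**Definition 1.** A *summary automaton* for $(V,\mu,\nu)$ consists of

- a linear map $\pi:K^D\to V$,
- a finite set $Z$ of states, with a set $Y_q\subseteq\overline K^D$ for each $q\in Z$, and
- for each $n$-ary $\sigma$ and $q_1,\dots,q_n\in Z$, a target state $q$ and a monomial map $B$.

It is *compositional* if, for each such transition and all $y^k\in Y_{q_k}$,

$$B(y^1,\dots,y^n)\in Y_q\quad\text{and}\quad\pi B(y^1,\dots,y^n)=\mu_\sigma(\pi y^1,\dots,\pi y^n).$$

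It has *width* $M$ if $\nu\pi$ is the sum of $M$ coordinates.

**Theorem 3 (Refinement Theorem).** *If a representation of $f$ has a compositional summary automaton of width $M$, then $f$ is a sum of $M$ unambiguous series.*

*Proof.* The summary automaton assigns a state $q(t)$ to each tree $t$. Applying its monomial maps bottom-up gives a vector $z(t)$. By induction, $z(t)\in Y_{q(t)}$ and $\pi z(t)=\mu(t)$. So $f$ is the sum of $M$ coordinates of $z$.

We build an automaton with states $\langle\alpha,q\rangle$, where $\alpha$ is a coordinate and $q\in Z$. Consider a summary transition $\sigma(q_1,\dots,q_n)\to q$ whose map has $\alpha$-th coordinate $\theta\prod_ky^k_{\alpha_k}$. For it we introduce the transition

$$\sigma(\langle\alpha_1,q_1\rangle,\dots,\langle\alpha_n,q_n\rangle)\to\langle\alpha,q\rangle$$

of weight $\theta$. In any run, the second components are determined bottom-up. The first components are then determined top-down by the one at the root. Hence, for fixed $\alpha$, giving final weight $1$ to the states $\langle\alpha,q\rangle$ yields an unambiguous automaton for $t\mapsto z_\alpha(t)$. ∎

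**Lemma 2.** *If $f$ is recognizable and $f(T)\subseteq M\Gamma_0$, then its minimal representation has a compositional summary automaton of width $M$.*

*Proof.* Choose contexts $c_1=\square,c_2,\dots,c_d$ such that the functionals $\nu\mu(c_i)$ form a basis of $V^*$, and use them as coordinates. Then $\mu(t)_i=f(c_it)\in M\Gamma_0$. For each $t$ and $i$, write

$$\mu(t)_i=y_{i1}(t)+\dots+y_{iM}(t),\qquad y_{ij}(t)\in\Gamma_0,$$

with as few nonzero terms as possible. No nonempty subsum of the nonzero terms vanishes. This defines $y(t)\in K^D$ with $D=dM$. Let $\pi$ be the map that adds up each group of $M$ coordinates.

*Finitely many update rules suffice.* For $t=\sigma(t_1,\dots,t_n)$, multilinearity gives

$$\sum_jy_{ij}(t)-\sum_{\alpha_1,\dots,\alpha_n}\kappa_{\sigma,i,\alpha}\prod_ky_{\alpha_k}(t_k)=0,$$

where the constants $\kappa_{\sigma,i,\alpha}$ do not depend on the trees. All nonzero terms lie in one finitely generated group. Partition them into minimal vanishing subsums.

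A subsum containing $y_{ij}(t)$ must also contain a term of the second sum. By Theorem 2, $y_{ij}(t)=\theta\prod_ky_{\alpha_k}(t_k)$ for some $\alpha$ and some $\theta$ from a fixed finite set. So there is a finite set $\mathcal B_\sigma$ of monomial maps such that, for all $t_1,\dots,t_n$, some $B\in\mathcal B_\sigma$ satisfies

$$y(\sigma(t_1,\dots,t_n))=B(y(t_1),\dots,y(t_n)). \tag{2}$$

*One rule per tuple of components suffices.* Let $Y$ be the closure of $y(T)$, and let $Y_q$, $q\in Z$, be its irreducible components. Then $y(T)\cap Y_q$ is dense in $Y_q$.

Fix $\sigma$ and $q_1,\dots,q_n$. The tuples $(y(t_1),\dots,y(t_n))$ that lie in the irreducible set $P=\prod_kY_{q_k}$ are dense in it. Since $\mathcal B_\sigma$ is finite, a single $B$ satisfies (2) on a dense set of these tuples.

On this dense set, $B$ takes values in $Y$ and $\pi B=\mu_\sigma\circ(\pi,\dots,\pi)$. Both conditions are closed, so they hold on all of $P$. As $B(P)$ is irreducible, it lies in one component $Y_q$. We take $q$ and $B$ as the transition.

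Finally, $\nu\pi$ is the sum of the coordinates $y_{11},\dots,y_{1M}$. ∎

**Corollary 1.** *For a recognizable series $f$, the following are equivalent:*

1. *$f$ is $M$-ambiguous;*
2. *$f(T)\subseteq M\Gamma_0$ for some $\Gamma$;*
3. *$f$ is a sum of $M$ unambiguous series.*

*Proof.* For (1)⇒(2), let the nonzero weights generate $\Gamma$. Lemma 2 and Theorem 3 give (2)⇒(3). A disjoint union of automata gives (3)⇒(1). ∎

## 4 Compressing Contexts

Corollary 1 alone gives no algorithm, because $\Gamma$ is unknown and condition (2) concerns all trees. We now prepare the reduction to loops. The first lemma finds, on every long path, factors that behave as if they were invertible.

**Definition 2.** A triple $(a,x,b)$ of square matrices is *steady of rank $r$* if every nonempty product of $a$, $x$ and $b$, in any order and with repetitions, has rank $r$.

**Lemma 3.** *Let a monoid of $d\times d$ matrices be colored with finitely many colors. There is an $n_0$ such that every sequence of $n_0$ of its elements contains three consecutive nonempty blocks whose products $a,x,b$ form a steady triple, with $a$ and $ax$ of the same color.*

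The proof is in Appendix A.1.

Next, let $S$ be a context monoid and let $W$ be the image of some $e\in S$. We put

$$S_W=\{\,s|_W : s\in S,\ sW=W\,\}.$$

Let $G_W$ be the closure of $S_W$ in the general linear group of $W\otimes\overline K$. It is a group. We write $\overline S$ for the closure of $S$ in the space of all matrices.

**Lemma 4.** *For every $z\in\overline S$, the map $(ez)|_W$ is singular or belongs to $G_W$.*

*Proof.* Let a polynomial $P$ vanish on $S_W$. For $s\in S$, the map $(es)|_W$ is singular or in $S_W$. Hence $P\cdot\det$ vanishes at $(ez)|_W$ for all $z\in S$, and thus for all $z\in\overline S$. ∎

Finally, we record how an automaton $A$ behaves on loops. Let $n_A(c)_{pq}$ be the number of runs on the context $c$ with state $p$ at the root and $q$ at the hole. Then $n_A(cc')=n_A(c)\,n_A(c')$. If $A$ is trim and $M$-ambiguous, all entries are at most $M$, so these *counting matrices* form a finite monoid.

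**Lemma 5.** *Let the contexts $z,x_1,\dots,x_j,z'$, with $j\ge0$, have the same idempotent counting matrix $\iota$. Then*

$$\mu_A(zx_1\cdots x_jz')_{pq}=\sum_{r:\ \iota_{rr}>0}\mu_A(z)_{pr}\,\mu_A(x_1)_{rr}\cdots\mu_A(x_j)_{rr}\,\mu_A(z')_{rq}.$$

The proof is in Appendix A.2.

## 5 A Zoo of Ambiguity Classes

Each of the first three procedures below runs two searches in parallel. One enumerates automata and stops at an equivalent one of the required kind. This is effective for $M$-ambiguity, since the existence of $M+1$ distinct accepting runs is an emptiness question for a tree automaton. The other search looks for a finite counterexample. Our characterizations guarantee that exactly one of the two searches stops.

### 5.1 Unambiguity

**Theorem 4.** *Let $f$ have a representation of dimension $d$. Then $f$ is unambiguous if and only if, for all contexts $c,x$ and trees $s$,*

$$f(c\,x^{d}s)\;f(c\,x^{d+2N}s)=f(c\,x^{d+N}s)^2. \tag{3}$$

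*Proof.* **Necessity.** Let $A$ be a trim unambiguous automaton for $f$, and put $w_j=f(cx^{d+Nj}s)$. Choose $k$ such that $n_A(x^{kN})$ is idempotent. Lemma 5 gives $w_{k(j+2)}=\sum_r\alpha_r\lambda_r^j$ for $j\ge0$. Each nonzero $\alpha_r$ yields a different accepting run on $cx^{d+2kN}s$, so at most one $\alpha_r$ is nonzero.

On the other hand, the Jordan form of $\mu(x)$ gives $w_j=\sum_\kappa P_\kappa(j)\kappa^j$ for all $j\ge0$. Here the $P_\kappa$ are polynomials, and $\kappa$ ranges over the distinct $N$-th powers of nonzero eigenvalues. By Lemma 1, the numbers $\kappa^k$ are distinct as well. Exponential polynomials have unique representations, so at most one $P_\kappa$ is nonzero, and it is constant. Hence $w_0w_2=w_1^2$.

**Sufficiency.** Color each element of $S$ by an irreducible component of $\overline S$ that contains it, and take $n_0$ from Lemma 3.

A tree $t$ of height at least $n_0$ has a subtree of height exactly $n_0$. Applying Lemma 3 to a longest path in that subtree gives $t=c\,a\,x\,b\,s$. The nonempty contexts $a,x,b$ come from a fixed finite set. Their matrices, which we denote by the same letters, form a steady triple. Moreover, $a$ and $ax$ lie in a common component $C$ of $\overline S$.

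We compare $t$ with the smaller tree $t'=c\,a\,b\,s$. If the triple has rank $0$, then $f(t)=0$. Otherwise, let $W=\operatorname{im}b$. By steadiness, $(ba)|_W$ and $(bax)|_W$ are invertible.

The set of $z\in C$ for which $(bz)|_W$ is invertible is open in $C$, hence irreducible. By Lemma 4, the map $z\mapsto(bz)|_W$ sends it into one component of $G_W$. Therefore

$$g=\big((ba)|_W\big)^{-1}(bax)|_W\in G_W^\circ.$$

For $v\in W$ we have $bagv=baxv$. Since $b$ is injective on $\operatorname{im}a$, it follows that $agv=axv$.

For a linear map $h$ on $W$, put $\varphi(h)=\nu\mu(c)\,a\,h\,b\,\mu(s)$. Then $\varphi(\mathrm{id})=f(t')$ and $\varphi(g)=f(t)$. Elements of $S_W$ are induced by contexts, so (3) gives

$$\varphi(h_1h_2^d)\,\varphi(h_1h_2^{d+2N})=\varphi(h_1h_2^{d+N})^2$$

for $h_1,h_2\in S_W$. By density, this holds for all $h_1,h_2\in G_W$. Replace $h_1$ by $h_1h_2^{-d}$, and use that $N$-th powers are dense in $G_W^\circ$. We obtain

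$$\varphi(h_1)\,\varphi(h_1h^2)=\varphi(h_1h)^2\qquad(h_1\in G_W,\ h\in G_W^\circ).$$

Thus $u_n=\varphi(g^n)$ satisfies $u_nu_{n+2}=u_{n+1}^2$ for all $n\in\mathbb Z$. If one term is zero, all terms are. Otherwise $u_n=u_0\lambda^n$ for some $\lambda\in K^\times$. The characteristic polynomial of $g$ annihilates this sequence, so $\lambda$ is an eigenvalue of $g$.

Since $g$ depends only on $a,x,b$, we have shown that $f(t)=0$ or $f(t)=\lambda f(t')$ with $\lambda$ in a fixed finite set. Let $\Gamma$ be generated by this set and the nonzero outputs on trees of height below $n_0$. Induction on the size of trees gives $f(T)\subseteq\Gamma_0$, and Corollary 1 applies. ∎

A violation of (3) can be found by enumeration. This proves Theorem 1(b).

### 5.2 Polynomial Ambiguity

**Definition 3.** A representation has *tame spectrum* if there are $\Gamma$ and $k\ge1$ such that $\lambda^k\in\Gamma_0$ for every eigenvalue $\lambda$ of every element of $S$.

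In this situation, the group $\Gamma'=\{\lambda\in\overline K^\times:\lambda^k\in\Gamma\}$ is finitely generated and contains $\Gamma$ with finite index.

For $e\in S$ of rank $r\ge1$, we define a series on contexts by

$$g_e(c)=\operatorname{tr}\Lambda^r\big(e\,\mu(c)\big).$$

It is a polynomial in the entries of $\mu(c)$, hence effectively recognizable. A *heavy cycle* of an automaton $A$ is a context $x$ together with a state $q$ such that $n_A(x)_{qq}\ge2$.

**Theorem 5.** *For a series $f$ with a minimal representation, the following are equivalent:*

1. *$f$ is polynomially ambiguous;*
2. *some automaton without heavy cycles computes $f$;*
3. *the representation has tame spectrum;*
4. *$\lambda^N\in K$ for every eigenvalue $\lambda$ of every element of $S$, and every series $g_e$ is unambiguous.*

The implication (3)⇒(1) is the main step, and we prove it separately.

**Lemma 6.** *Let a representation be spanned by its values and have tame spectrum. Then $t\mapsto\ell\mu(t)$ is polynomially ambiguous for every $\ell\in V^*$.*

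*Proof.* We use induction on $\dim V$, the case $V=0$ being trivial. Let $I$ be a minimal nonzero $S$-invariant subspace. Since the values span $V$, each $\mu_\sigma$ takes values in $I$ as soon as one argument lies in $I$. So $V/I$ is a representation with tame spectrum, and the claim holds for functionals that vanish on $I$. Note also that disjoint unions make polynomially ambiguous series closed under linear combinations.

*The entries of the maps $s|_I$, for $s\in S$, form a Bézivin set.* The algebra spanned by these maps acts irreducibly on $I$. It is therefore semisimple, and its trace form is nondegenerate. Hence each entry of $s|_I$ is a fixed linear combination of traces $\operatorname{tr}((ss_i)|_I)$, for finitely many fixed $s_i\in S$.

Each such trace is a sum of at most $\dim I$ elements of $\Gamma'$. Write $\Gamma'$ as a finite union of cosets $\lambda_j\Gamma$, and choose a $K$-linear map $\tau:\overline K\to K$ that fixes $K$. The trace lies in $K$, so applying $\tau$ expresses it as a sum of at most $\dim I$ elements of the sets $\tau(\lambda_j)\Gamma$. This proves the assertion.

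*Case 1: some $\mu_\sigma$ is nonzero on a tuple with two arguments in $I$.* Let $i\ne j$ be the positions of these arguments. We may assume that the other arguments are values of trees. Fix them, fix the $j$-th argument $u\in I$, and compose with a suitable functional on $I$. As a function of the $i$-th argument, this gives a functional $\ell_0\in V^*$ that is nonzero on $I$.

For every tree $t$, the number $\ell_0\mu(t)$ is a fixed linear combination of the entries of $\mu(c)|_I$. Here $c$ is the one-step context with $t$ at position $i$ and the hole at position $j$. So these numbers form a Bézivin set. By Corollary 1, every series $t\mapsto\ell_0s\mu(t)$ with $s\in S$ is finitely ambiguous.

The common kernel of the functionals $\ell_0s$ on $I$ is a proper invariant subspace of $I$, hence zero. Thus every functional on $V$ is a linear combination of the $\ell_0s$ and a functional that vanishes on $I$.

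*Case 2: every $\mu_\sigma$ vanishes whenever two arguments lie in $I$.* Choose a complement $V=V'\oplus I$, and write $\mu(t)=v(t)+u(t)$ accordingly. Let $\beta_\sigma$ be the $I$-component of $\mu_\sigma$ restricted to $V'$. Multilinearity gives

$$u(\sigma(t_1,\dots,t_n))=\beta_\sigma(v(t_1),\dots,v(t_n))+\sum_k\mu\big(\sigma(t_1,\dots,\square,\dots,t_n)\big)\,u(t_k),$$

where the hole replaces $t_k$. Unrolling this recursion expresses $u(t)$ as a sum over the nodes of $t$:

$$u(t)=\sum_{t=c\,\sigma(t_1,\dots,t_n)}\mu(c)\,\beta_\sigma(v(t_1),\dots,v(t_n)).$$

So each coordinate of $u$ is a linear combination of series of the form

$$t\mapsto\sum_{t=c\,\sigma(t_1,\dots,t_n)}h(c)\,f_1(t_1)\cdots f_n(t_n), \tag{4}$$

with $\sigma$ fixed. The $f_k$ are coordinates of $v$, so they have polynomially ambiguous automata $A_k$ by induction. The series $h$ is an entry of $\mu(c)|_I$, so it has a finitely ambiguous automaton $H$ by Corollary 1. By counting holes in its states, we make $H$ accept only trees with exactly one hole.

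Take the disjoint union of $H,A_1,\dots,A_n$, keeping only the final weights of $H$. Replace each transition $\square\to p$ of $H$ by the transitions $\sigma(q_1,\dots,q_n)\to p$, where $q_k$ is a state of $A_k$. The new weight is the old one times the final weights of the $q_k$ in the $A_k$.

This automaton computes (4). An accepting run consists of a node, an accepting run of $H$, and one accepting run of each $A_k$. There are polynomially many of these. ∎

*Proof of Theorem 5.* **(1)⇒(2).** In a trim automaton, a heavy cycle gives at least $2^j$ accepting runs on a tree of size $O(j)$.

**(2)⇒(3).** Let $A$ have no heavy cycle, and let its nonzero weights generate $\Gamma$. Consider the multigraph with adjacency matrix $n_A(x)$. Each strongly connected component is a simple cycle or a single vertex without a loop. Otherwise, some vertex would lie on two distinct closed walks of equal length, and a power of $x$ would be heavy.

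Hence $\mu_A(x)$ is block triangular, and each diagonal block is zero or a cycle with weights in $\Gamma$. Its eigenvalues satisfy $\lambda^{|Q|!}\in\Gamma_0$. By equation (1), so do those of $\mu(x)$.

**(3)⇒(1).** This is Lemma 6.

**(3)⇒(4).** The first assertion follows from Lemma 1. Since $e\mu(c)$ has rank at most $r$, the number $g_e(c)$ is zero or a product of $r$ nonzero eigenvalues. So the nonzero outputs of $g_e$ lie in the finitely generated group $\Gamma'\cap K^\times$, and Corollary 1 applies.

**(4)⇒(3).** We regard $g_e$ as a function of the matrix $\mu(c)$. Let $m\in S$ be stable of rank $r\ge1$, and let $\delta(m)=\operatorname{tr}\Lambda^rm$ be the product of its nonzero eigenvalues. As $\Lambda^rm$ has rank one, $(\Lambda^rm)^2=\delta(m)\Lambda^rm$. Therefore

$$g_e(m^2)=\delta(m)\,g_e(m)\qquad\text{for all }e\in S\text{ of rank }r.$$

We have $g_m(m)=\delta(m)^2\ne0$. Thus the open sets $\{z:g_e(z)\ne0\}$, for $e\in S$ of rank $r$, cover the stable elements of $S$ of rank $r$. Finitely many of them suffice. The corresponding series $g_e$ are unambiguous, so all numbers $\delta(m)$, for all $r$, lie in one group $\Gamma$.

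Choose $R=\mathcal O_K[1/m_0]$ containing the coefficients of all $\mu_\sigma$, with $\Gamma\subseteq R^\times$. Let $s\in S$. The nonzero eigenvalues of the stable matrix $s^d$ are integral over $R$, and their product is a unit. So every nonzero eigenvalue $\lambda$ of $s$ is a unit in the integral closure of $R$. Since $\lambda^N\in K$, we get $\lambda^N\in R^\times$, which is finitely generated. ∎

The existence of a heavy cycle is decidable by an emptiness test on pairs of runs. So we can search for an automaton as in (2). By Theorem 4, we can also search for a violation of (4). This decides polynomial ambiguity. A trim automaton without heavy cycles is itself polynomially ambiguous ([21] for words, [10] for trees), so the first search also supplies the automaton. This proves Theorem 1(d).

**Example 1.** Let $\mu(a)=\operatorname{diag}(2,3)$, and let $\mu(b)$, the initial vector and $\nu$ have all entries equal to $1$. This minimal representation computes

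$$a^{n_1}b\cdots b\,a^{n_k}\mapsto\prod_i(2^{n_i}+3^{n_i}).$$

All eigenvalues are rational. However, $g_{\mu(b)}(a^n)=2^n+3^n$ violates (3), so the series is not polynomially ambiguous. The obstruction comes from the singular matrix $\mu(b)$.

### 5.3 Finite Ambiguity

**Theorem 6.** *Let $f$ have a minimal representation. Then $f$ is finitely ambiguous if and only if it is polynomially ambiguous and satisfies the following condition.*

> **(D)** *For the image $W$ of any element of $S$ and all $g,h\in S_W$, the maps $g^N$ and $h^N$ commute and are diagonalizable over $K$.*

*Proof of necessity.* Let $A$ be a trim finitely ambiguous automaton for $f$. Let $C$ be the monoid of contexts $c$ with $\mu(c)W=W$. Choose an idempotent $\iota$ in the minimal ideal of the finite monoid $n_A(C)$. Then $\iota\,n_A(C)\,\iota$ is a finite group, say of order $k$.

Let $C_\iota$ consist of the contexts in $C$ with counting matrix $\iota$, and fix $z\in C_\iota$. For $x,y\in C_\iota$, Lemma 5 gives

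$$\mu_A(zxyz)=\mu_A(zyxz)\quad\text{and}\quad\mu_A(z)\,P(\mu_A(x))\,\mu_A(z)=0,$$

where $P$ has as simple roots the distinct numbers $\mu_A(x)_{rr}$ with $\iota_{rr}>0$. By equation (1), both relations hold for $\mu$. On $W$ we can cancel $\mu(z)$. So the maps $\mu(x)|_W$, for $x\in C_\iota$, commute and are diagonalizable over $K$. Fix a basis in which all of them are diagonal.

For every $y\in C$ we have $(zyz)^k\in C_\iota$. Put $z_0=\mu(z)|_W$. Then $(z_0hz_0)^k$ is diagonal for all $h\in S_W$, and by density for all $h\in G_W$. Since $G_W$ is a group containing $z_0$, the map $g^k$ is diagonal for every $g\in G_W$.

Now let $g\in S_W$. It is diagonalizable over $\overline K$, because it is invertible and $g^k$ is diagonal. By Lemma 1, $g^N$ acts on each eigenspace of $g^k$ as a scalar from $K$. Thus $g^N$ is diagonal too, and (D) follows. ∎

For the converse, we compress a long context into one element of a group. This needs inverses, which $S$ may lack, so we first enlarge $S$.

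Assume tame spectrum. Choose a basis of $V$ and a ring $R=\mathcal O_K[1/m_0]$ containing the coefficients of all $\mu_\sigma$, with $\Gamma\subseteq R^\times$. Let $\widehat S$ be the set of matrices over $R$ that, modulo each nonzero ideal of $R$, are congruent to some element of $S$. Define $\widehat X\subseteq R^d$ in the same way from the set of values $\mu(t)$.

Congruences respect multilinear maps. Therefore $\widehat S$ is a monoid, $\widehat S\widehat X\subseteq\widehat X$, and each $\mu_\sigma$ maps $\widehat X^n$ into $\widehat X$. Fixing all but one argument of $\mu_\sigma$ in $\widehat X$ gives an element of $\widehat S$. Moreover $\widehat S\subseteq\overline S$, since only $0$ lies in all nonzero ideals.

**Lemma 7.** *Let $m\in\widehat S$ have $r$ nonzero eigenvalues, counted with multiplicity.*

1. *The product of these eigenvalues lies in $R^\times$.*
2. *There is a nonzero ideal $J$ such that every $s\in S$ with $s\equiv m\pmod J$ has exactly $r$ nonzero eigenvalues.*
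3. *If $m$ is stable, then $\widehat S$ contains the projection onto $\operatorname{im}m$ along $\ker m$. It also contains the matrix that inverts $m$ on $\operatorname{im}m$ and vanishes on $\ker m$.*

The proof is in Appendix A.3.

Let $e\in S$ be stable, with projection $\varepsilon$ onto $\operatorname{im}e$ along $\ker e$. By Lemma 7(3), the set

$$H_e=\{m\in\widehat S:\ \varepsilon m\varepsilon=m,\ \operatorname{rk}m=\operatorname{rk}e\}$$

is a group with identity $\varepsilon$. The next lemma is the compression step.

**Lemma 8.** *There is a finite set $E\subseteq S$ of stable matrices such that every steady triple $(a,x,b)$ in $\widehat S$ satisfies $axb=amb$ for some $e\in E$ and $m\in H_e$.*

*Proof.* Let the triple have rank $r$. The matrix $a^d\,a\,a^d\,b\,a^d$ has a nonzero $r\times r$ minor. Choose $s\in S$ congruent to $a$ modulo a nonzero ideal that does not contain this minor and is contained in the ideal from Lemma 7(2). Then $e=s^d$ is stable of rank $r$, and

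$$\operatorname{rk}(e\,a\,e\,b\,e)\ge r.$$

For fixed $e$, this is an open condition on $(a,b)$. So for each $r$, finitely many stable $e\in S$ of rank $r$ serve all steady triples of rank $r$. Let $E$ collect them.

Take such an $e$, with projection $\varepsilon$. Since $e=e\varepsilon=\varepsilon e$, both $\varepsilon a\varepsilon$ and $\varepsilon b\varepsilon$ have rank $r$. In particular, $\varepsilon$ is injective on $\operatorname{im}a$, and $\operatorname{im}(b\varepsilon)=\operatorname{im}b$. Hence $\varepsilon axb\varepsilon$ has rank $r$ as well. In the group $H_e$, put

$$m=(\varepsilon a\varepsilon)^{-1}(\varepsilon axb\varepsilon)(\varepsilon b\varepsilon)^{-1}.$$

Then $\varepsilon a(m-x)b\varepsilon=0$. Injectivity on $\operatorname{im}a$ lets us drop the left $\varepsilon$, and $\operatorname{im}(b\varepsilon)=\operatorname{im}b$ lets us drop the right one. ∎

*Proof of sufficiency in Theorem 6.* By Theorem 5, the spectrum is tame, so the construction above applies.

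*The entries of the matrices in $H=\bigcup_{e\in E}H_e$ form a Bézivin set.* Fix $e\in E$ and let $W=\operatorname{im}e$. By (D), there is a $K$-basis of $W$ in which $g^N$ is diagonal for all $g\in S_W$. By density, this holds for all $g\in G_W$. Since $N$-th powers are dense in $G_W^\circ$, that group is diagonal.

For $m\in H_e$, Lemma 4 gives $(em)|_W\in G_W$, and hence $m|_W\in G_W$. So a subgroup of finite index in $H_e$ is diagonal on $W$. Its diagonal entries lie in $K$ and are integral over $R$. By Lemma 7(1), they belong to $R^\times$.

Consequently, every $m\in H_e$ has the form $m_i\sum_j\lambda_j\pi_j$. Here $m_i$ is one of finitely many coset representatives, the $\pi_j$ are at most $d$ fixed matrices, and $\lambda_j\in R^\times$. This proves the assertion.

*Every value has an expression of bounded size.* Extend $\Sigma$ by one unary symbol for each $m\in H$, interpreted as the matrix $m$. Trees over this infinite alphabet have values in $\widehat X$, and its contexts have matrices in $\widehat S$. Take $n_0$ from Lemma 3 for $\widehat S$, using a single color.

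Given $t\in T$, choose an extended tree of value $\mu(t)$ with as few nodes as possible. Suppose it has a path of length $2n_0$. Group the one-step contexts on this path in pairs. Lemma 3 yields a factor $axb$ with a steady triple of matrices, where $x$ has at least two nodes besides the hole. By Lemma 8, we can replace $x$ by one unary symbol without changing the value. This contradicts minimality.

The chosen tree therefore has height below $2n_0$, and so has a bounded number of nodes. Hence $f(t)$ is a sum of boundedly many products of boundedly many factors. Each factor is a coefficient of $\nu$, a coefficient of some $\mu_\sigma$, or an entry of a matrix in $H$. Thus $f(T)$ is Bézivin, and Corollary 1 applies. ∎

A violation of (D) is witnessed by three contexts. After deciding polynomial ambiguity, we search for such a violation and for an equivalent $M$-ambiguous automaton, over all $M$. This proves Theorem 1(c).

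**Example 2.** The matrices $\left(\begin{smallmatrix}2&0\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}2&1\\0&1\end{smallmatrix}\right)$ occur in a minimal representation of the series that evaluates binary numerals. All eigenvalues of their products are powers of $2$, but their $N$-th powers do not commute. The series is polynomially ambiguous and not finitely ambiguous.

### 5.4 The Least Degree and Determinism

Both remaining questions reduce to Parikh's theorem. A *family* is a set

$$\{\,b\cdot p_1^{n_1}\cdots p_k^{n_k}:n_1,\dots,n_k\in\mathbb N\,\}\subseteq K^M,$$

where $b\in K^M$, the *periods* $p_j$ lie in $(K^\times)^M$, and products are taken coordinatewise. We require that no ratio of two coordinates of a period is a root of unity other than $1$. Two coordinates are *linked* if they agree in every period.

**Lemma 9.** *Given unambiguous automata for $f_1,\dots,f_M$, one can compute finitely many families whose union is $\{(f_1(t),\dots,f_M(t)):t\in T\}$.*

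*Proof.* In an unambiguous automaton, a tree has nonzero output exactly if it has an accepting run. Fix $J\subseteq\{1,\dots,M\}$, and consider the trees on which exactly the $f_i$ with $i\in J$ are nonzero. Label their nodes with the transitions of these accepting runs, and mark the root. This gives a regular tree language.

By Parikh's theorem [15], its set of label counts is effectively semilinear. For $i\in J$, the output $f_i(t)$ is a product of weights raised to these counts. So each linear set yields a set of the displayed form, with $b_i=0$ and period coordinates $1$ for $i\notin J$.

Finally, split each exponent by its residue modulo the number of roots of unity in $K$. This establishes the requirement on ratios. ∎

The *width* of a family is the number of classes of linked coordinates on which the entries of $b$ have nonzero sum.

**Theorem 7.** *Let $f=f_1+\dots+f_M$ with all $f_i$ unambiguous. The least degree of ambiguity of $f$ is the largest width $M^*$ of a family obtained in Lemma 9.*

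*Proof.* Adding up linked coordinates shows that $f(T)\subseteq M^*\Gamma_0$, where $\Gamma$ is generated by the period entries and the nonzero class sums. By Corollary 1, $f$ is $M^*$-ambiguous.

For the lower bound, take a family of width $M^*$. For two unlinked coordinates, consider the vectors $n\in\mathbb Z^k$ for which the ratio of these coordinates in $\prod_jp_j^{n_j}$ is a root of unity. They form a subgroup of rank less than $k$. Finitely many such subgroups do not cover $\mathbb N^k$, so we can choose $n\in\mathbb N^k$ outside all of them.

The multiples of $n$ show that $f$ takes all values

$$u_j=\sum_{i=1}^{M^*}\beta_i\lambda_i^j\qquad(j\ge0),$$

where $\beta_i\ne0$ and no ratio $\lambda_i/\lambda_{i'}$ with $i\ne i'$ is a root of unity.

Suppose that $f$ is $M'$-ambiguous. Then $u_j=\gamma_1+\dots+\gamma_{M'}$, with all $\gamma_l$ in a fixed $\Gamma_0$. Partition the nonzero terms of this equation into minimal vanishing subsums. For large $j$, Theorem 2 prevents any subsum from containing two of the terms $\beta_i\lambda_i^j$, because their ratio has left the finite set $\Theta$. Each of these $M^*$ terms therefore needs its own $\gamma_l$. Hence $M'\ge M^*$. ∎

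For finitely ambiguous $f$, a decomposition into unambiguous series exists by Corollary 1 and can be found by enumeration. So the least degree is computable, and a further enumeration finds an automaton attaining it.

**Theorem 8.** *It is decidable whether a recognizable series is deterministic.*

*Proof.* We use the Myhill–Nerode criterion (cf. [7]): $f$ is deterministic exactly if the values of its minimal representation lie on finitely many lines through the origin. Indeed, the values of a deterministic automaton lie on the coordinate axes, and the minimal values are a linear image of them. Conversely, choose one nonzero value on each line that contains one, and use these as states. By multilinearity, each $\mu_\sigma$ sends a tuple of states to a multiple of a state.

If $f$ is not unambiguous, it is not deterministic. Otherwise, choose coordinates $\mu(t)_i=f(c_it)$ as in Lemma 2. Each coordinate is unambiguous by Corollary 1, so we can find automata for them and apply Lemma 9. A family lies on finitely many lines exactly if all coordinates with $b_i\ne0$ are linked. This can be checked. ∎

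In the positive case, enumeration finds a deterministic automaton. This completes the proof of Theorem 1.

## 6 Conclusion

We have decided the ambiguity hierarchy for weighted word and tree automata over number fields. Compositional summaries turn an arithmetic property of the outputs into an automaton with few runs. Compression shows that the absence of such an automaton is visible on finitely many contexts.

Our procedures use enumeration, and we prove no complexity bounds. We also leave open the computation of the least degree of *polynomial* ambiguity, as well as the extension to positive characteristic, where Theorem 2 fails.

## A.1 Proof of Lemma 3

For cut points $u<v$ of the sequence, let $m_{uv}$ be the product of the elements between them. If $n_0$ is large enough, Ramsey's theorem gives as many cut points as we wish such that all their products $m_{uv}$ have the same rank $r$ and the same color. If $r=0$, any four of these points suffice.

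Let $r\ge1$. Each $\Lambda^rm_{uv}$ has rank one, and $m_{uv'}=m_{uv}m_{vv'}$ for $u<v<v'$. So the image of $\Lambda^rm_{uv}$ depends only on $u$, and its kernel depends only on $v$. Hence $\Lambda^rm_{uv}$ is a nonzero multiple of $w_uk_v$, for a column vector $w_u$ and a row vector $k_v$.

Discard the first and the last point. Each remaining point satisfies $k_uw_u\ne0$, because the product across $u$ has rank $r$.

Now color each pair $u<v$ according to which of the numbers $k_uw_v$ and $k_vw_u$ vanish. A second use of Ramsey's theorem gives a homogeneous set of $2^d+3$ points. On this set, the matrix $(k_uw_v)$ has a nonzero diagonal and rank at most $\binom dr\le2^d$. It therefore cannot be triangular. By homogeneity, all its entries are nonzero.

Choose four points $u_1<\dots<u_4$ from this set, and put $a=m_{u_1u_2}$, $x=m_{u_2u_3}$ and $b=m_{u_3u_4}$. Every nonempty product of these matrices has nonzero $r$-th exterior power, and so has rank exactly $r$. Finally, $a$ and $ax=m_{u_1u_3}$ have the same color. ∎

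## A.2 Proof of Lemma 5

Call a state $r$ *recurrent* if $\iota_{rr}>0$. For distinct recurrent states $r,r'$, idempotence gives

$$\iota_{rr'}\ge\iota_{rr}\iota_{rr'}+\iota_{rr'}\iota_{r'r'}\ge2\iota_{rr'},$$

so $\iota_{rr'}=0$.

If $\iota_{pq}>0$, then $\iota=\iota^{|Q|+1}$ provides a walk from $p$ to $q$ that repeats a state. That state $r$ is recurrent and satisfies $\iota_{pr}>0$ and $\iota_{rq}>0$.

Now suppose that $\iota_{ps}>0$ and $\iota_{sq}>0$. By the previous paragraph, there are recurrent states $r,r'$ with $\iota_{rs}>0$ and $\iota_{sr'}>0$. Then $\iota_{rr'}>0$, so $r=r'$. It follows that $\iota_{ss}\ge\iota_{sr}\iota_{rs}>0$, so $s$ is recurrent.

Thus a run on $zx_1\cdots x_jz'$ is in a recurrent state at every boundary between two factors. Consecutive boundary states coincide by the first paragraph. Summing the weights of all runs gives the formula. ∎

## A.3 Proof of Lemma 7

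**(1) and (2).** Write $\chi_j(m)=\operatorname{tr}\Lambda^jm$, with $\chi_0=1$. The number of nonzero eigenvalues of a matrix is the largest $j$ for which $\chi_j$ is nonzero, and this $\chi_j$ is their product. For an element of $S$, this product lies in $R$ and has a power in $\Gamma\subseteq R^\times$, so it is a unit.

Let $\mathfrak p$ be any maximal ideal of $R$. Choose $n\ge1$ with $\chi_r(m)\notin\mathfrak p^n$, and let $s\in S$ be congruent to $m$ modulo $J=\mathfrak p^n$. Then $\chi_r(s)\ne0$, while $\chi_j(s)\in\mathfrak p$ for all $j>r$. The last nonzero $\chi_j(s)$ is a unit, so its index is $r$. This proves (2).

It also shows that $\chi_r(m)\notin\mathfrak p$. As $\mathfrak p$ was arbitrary, (1) follows.

**(3).** Let $h\in R[X]$ be the characteristic polynomial of $m$ on $\operatorname{im}m$. It is monic, and its constant term is a unit by (1). Since $m$ is stable, $m\,h(m)=0$.

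Choose $q\in R[X]$ with $Xq\equiv1\pmod h$. The projection is $m\,q(m)$, and the required inverse is $m\,q(m)^2$. Both have entries in $R$.

Let $J$ be a nonzero ideal of $R$. The element $X$ is a unit of the finite ring $R[X]/(J,h)$, so $X^k=1$ in this ring for some $k\ge2$. There we have $X^{k-1}=q$ and $X^{k-2}=q^2$. Using $m\,h(m)=0$, we obtain

$$m^k\equiv m\,q(m)\quad\text{and}\quad m^{k-1}\equiv m\,q(m)^2\pmod J.$$

Every power of $m$ is congruent modulo $J$ to an element of $S$. Hence both matrices belong to $\widehat S$. ∎
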